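# Optimal risk bounds for PU learning in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In positive-unlabeled learning (PU learning), only some of the positive instances carry a label. When the labeling probability is known and at least $e_m$, empirical risk minimization converges at a fast rate of order $1/n$, but it requires a combinatorial search. We determine what can be achieved in polynomial time. For linear classifiers with margin $\gamma$ (with $D=\gamma^{-2}$) and for disjunctions over $D$ Boolean features, the best excess risk is

$$
1\wedge\left[\frac Dn+\sqrt{\frac{(1-e_m)\,D}{n\,e_m}}+\delta+(1-h)\right],
$$

where $\delta$ is the relative error on the labeling probability and $h$ is the Massart noise parameter. The upper bound is unconditional. The lower bound holds up to subpolynomial factors for every polynomial-time method, under standard assumptions on the Learning With Errors problem. The same proof shows that $1/(\gamma^2\varepsilon^2)$ is, up to such factors, the polynomial-time sample complexity of margin halfspaces under random classification noise.

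## 1 Introduction

Many data sets record a positive outcome when it is noticed and record nothing otherwise. A disease may go undiagnosed, and a flawed part may survive a test. Building a classifier from such data is called *PU learning* (see Bekker and Davis, 2020). The probability that a positive instance is labeled is its *propensity*. It is constant under the Selected Completely At Random assumption (SCAR; Elkan and Noto, 2008), and may depend on the covariates under the Selected At Random assumption (SAR; Bekker et al., 2019).

Coudray et al. (2022) studied the statistical difficulty of this task. They considered a class of VC dimension $V$, a known propensity larger than $e_m$, and the noise condition of Massart and Nédélec (2006) with parameter $h$. A weighted empirical risk minimizer then has excess risk of order $V/(n e_m h)$, and this is optimal up to a logarithm. Mansouri and Ben-David (2025) give related bounds for the two-sample setting. Coudray et al. end by asking whether their guarantees extend to convex losses, which would make the method tractable, and to an estimated propensity. Tractable PU methods exist (Denis, 1998; du Plessis et al., 2015), but their general guarantees decrease no faster than $n^{-1/2}$.

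The same gap is a long-standing feature of learning under random classification noise (Angluin and Laird, 1988). For halfspaces with margin $\gamma$, about $1/(\gamma^2\varepsilon)$ observations suffice to reach excess risk $\varepsilon$, while the best efficient algorithms use $1/(\gamma^2\varepsilon^2)$. Diakonikolas et al. (2023a,b) proved lower bounds for statistical query algorithms and low-degree tests. These give $1/(\gamma\varepsilon^2)$ at best (see Diakonikolas and Zarifis, 2024), and they do not apply to general algorithms. Diakonikolas et al. (2023b) asked for a proof of such a gap from a cryptographic assumption.

More is known when the noise rate varies arbitrarily with the instance, a model going back to Sloan (1988). An error close to the largest noise rate is then attainable for halfspaces (Diakonikolas et al., 2019). A much smaller one is not, if Learning With Errors (LWE) is subexponentially hard (Diakonikolas et al., 2022). For disjunctions, Chen et al. (2020) proved a statistical query lower bound. These hardness results rely on the noise rate being unknown and variable.

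Here we determine the polynomial-time minimax risk of PU learning for margin halfspaces and for disjunctions, jointly in all parameters and up to subpolynomial factors. Assuming the hardness of LWE, there are three consequences.

1. No polynomial-time method attains the fast rate, even when the classes are noiseless and each positive is labeled with probability exactly $1/2$.
2. A small relative error $\delta$ on the propensity does not change the statistical rate, but it adds $\delta$ to the polynomial-time rate.
3. Under random classification noise, the known sample size $1/(\gamma^2\varepsilon^2)$ is optimal in both $\gamma$ and $\varepsilon$.

The proof rests on the fact that a selection bias of size $n^{-1/2}$ cannot be detected from $n$ observations, although it can encode a hard problem. A learner designed for SCAR has to solve that problem if it converges faster than $n^{-1/2}$. Reductions have been used before to separate statistical and computational rates, notably by Berthet and Rigollet (2013) and Daniely et al. (2013).

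Section 2 fixes the models and the hardness assumptions. Section 3 describes PU learning and the mechanism just mentioned. Section 4 states the main results and Section 5 concludes. The main proofs are in the appendices.

## 2 Standard classification setting

### 2.1 General setting

Let $(X,Y)$ take values in $\mathbb R^d\times\{0,1\}$. Write $\eta(x)=\mathbb P(Y=1\mid X=x)$ and let $g^*=\mathbf 1\{\eta\ge 1/2\}$ be the Bayes classifier. The excess risk of a classifier $g$ is

$$
\ell(g,g^*)=\mathbb E\big[\,|2\eta(X)-1|\,\mathbf 1\{g(X)\ne g^*(X)\}\big].
$$

We consider two models, each with a complexity parameter $D$ satisfying $2\le D\le d$.

- **$(M_1)$ Linear classifiers with a margin.** Almost surely $\|X\|\le1$, $g^*(X)=\mathbf 1\{\langle w,X\rangle>0\}$ and $|\langle w,X\rangle|\ge\gamma$, for some $w$ with $\|w\|\le1$. Here $D=\gamma^{-2}$.
- **$(M_2)$ Monotone disjunctions.** Almost surely $X\in\{0,1\}^d$ and $g^*(X)=\mathbf 1\{\sum_{j\in J}X^{(j)}\ge1\}$, for some set $J$ of coordinates. Here $D=d$, which is the VC dimension.

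The distribution of $X$ is otherwise arbitrary. The Massart noise assumption, with $h\in(0,1]$, is:

- **$(A_1)$** $|2\eta(X)-1|\ge h$ almost surely.

### 2.2 Efficient learners and hardness assumptions

A *learner of size $T$* is a Boolean circuit with at most $T$ nodes, inputs included. It reads a training sample, random bits and a test point, and returns a class. Once the sample and the random bits are fixed, it defines a classifier $\widehat g$. This classifier need not belong to the model, and the circuit may depend in any way on the parameters of the problem.

In our lower bounds, the labels are bits and every covariate is written exactly with $\lceil\log_2 d\rceil$ binary digits after the point. Sizes refer to such inputs, so $T\ge nd$. A polynomial-time algorithm gives learners of size $(nd)^{O(1)}$.

Empirical risk minimization is an NP optimization problem, so a lower bound beyond the statistical one needs a complexity assumption. We use LWE (Regev, 2009). For an integer $k$, let $q$ be the smallest prime larger than $10^4k^5$. Let $\chi$ be the law of a $\mathcal N(0,k)$ variable rounded to the nearest integer and conditioned to lie in $[-k,k]$. One observes independent pairs $(a,b)\in\mathbb Z_q^k\times\mathbb Z_q$, with $a$ uniform, and must distinguish two cases.

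- *Planted case.* A secret $s\sim\chi^{\otimes k}$ is drawn once. In each pair, $b=\langle a,s\rangle+\xi \bmod q$ with a fresh $\xi\sim\chi$.
- *Null case.* In each pair, $b$ is uniform and independent of $a$.

Let $\tau(k)$ be the smallest size of a randomized circuit whose acceptance probabilities in the two cases differ by at least $1/10$. The two usual assumptions are:

- **$(A_3)$** Polynomial hardness: $\log\tau(k)/\log k\to\infty$.
- **$(A_4)$** Subexponential hardness with exponent $\sigma\in(0,1)$: $\tau(k)\ge2^{k^\sigma}$ for all large $k$.

Assumption $(A_3)$ follows from the worst-case hardness, for quantum circuits, of approximating shortest lattice vectors within polynomial factors (Regev, 2009; Applebaum et al., 2009). The best known algorithms take time $2^{\Omega(k)}$, and $(A_4)$ is believed to hold for every $\sigma<1$.

## 3 PU learning context

### 3.1 Working propensity and statistical rate

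The class $Y$ is now hidden. We observe a label $S\in\{0,1\}$ with

$$
\mathbb P(S=1\mid X,Y)=Y\,e(X),
$$

where $e$ is the propensity. The learner relies on a fixed *working propensity* $\widehat e$, which could have been estimated from other data. For $e_m\in(0,1]$ and $\delta\in[0,1]$, we assume:

- **$(A_2)$** $e_m\le\widehat e(x)\le1$ and $(1-\delta)\,\widehat e(x)\le e(x)\le\widehat e(x)$ for all $x$.

The case $\delta=0$ is that of a known propensity. The one-sided form is only a normalization. If an estimate $\tilde e$ satisfies $|e/\tilde e-1|\le\delta/2$, one can take $\widehat e=1\wedge(1+\delta/2)\tilde e$.

The training sample consists of $n$ independent copies of $(X,Z)$, where $Z=S/\widehat e(X)$. Thus $\widehat e$ is needed only at labeled instances. We denote by $\mathcal P$ the set of problems in the chosen model that satisfy $(A_1)$ and $(A_2)$.

Without computational constraints, a small $\delta$ is harmless. The observations have the same law as in a problem with known propensity $\widehat e$ and regression function $\eta'=\eta e/\widehat e$, and $|\eta'-\eta|\le\delta$. If $\delta\le h/4$, the two problems have the same Bayes classifier and $|2\eta'-1|\ge|2\eta-1|/2$. Theorem 1 of Coudray et al. (2022), applied to $\eta'$ with $V\le d+1$, then gives for their empirical risk minimizer

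$$
\sup_{\mathcal P}\ \mathbb E\,\ell(\widehat g_{PU},g^*)
=O\left(\frac{d}{n\,e_m\,h}\Big[1+\log\Big(\frac{nh^2}{d}\vee1\Big)\Big]\right).
\tag{1}
$$

### 3.2 A small selection bias cannot be detected

A *channel* $(\rho_0,\rho_1)$, with $0\le\rho_0<\rho_1<1$, turns a bit $y$ into a Bernoulli variable of parameter $\rho_y$. We set

$$
v=\frac{\rho_1(1-\rho_1)}{(\rho_1-\rho_0)^2}.
$$

SCAR labeling with propensity $e_m<1$ is the channel $(0,e_m)$, for which $v=(1-e_m)/e_m$.

Let $P$ and $Q$ be two distributions and let $\theta\in(0,1)$. A *tagged draw* is a pair $(X,U)$ obtained as follows. With probability $1-\theta$, take $U=1$ and $X\sim P$. Otherwise take $U=0$ and $X\sim Q$. The law of $X$ is $\mu=(1-\theta)P+\theta Q$.

**Lemma 1.** *Let $g$ be a classifier and $C\ge1$. Suppose that $P(g=0)=0$ and that $Q\le CP$ on $\{g=1\}$. Then*

$$
\mathbb P(U=1\mid X)=g(X)\,(1-\pi(X)),\qquad\text{with }0\le\pi\le C\theta .
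$$

*Let $S'$ and $S$ be the outputs of the channel on $U$ and on $g(X)$. The Kullback–Leibler divergence of the law of $(X,S')$ from that of $(X,S)$ is at most $(C\theta)^2/v$.*

**Proof.** On $\{g=0\}$ we have $U=0$ almost surely. On $\{g=1\}$ we have $\mu\ge Q/C$, so $\pi=\theta\,dQ/d\mu\le C\theta$. The two label laws coincide when $g(X)=0$. When $g(X)=1$, their parameters are $\rho_1-\pi(X)(\rho_1-\rho_0)$ and $\rho_1$. Their divergence is at most the $\chi^2$ divergence, which equals $\pi(X)^2/v$. ∎

This lemma already shows, for any class, that a rate faster than $n^{-1/2}$ under SCAR yields a method for an entirely unknown selection bias.

**Proposition 2 (From SCAR to an unknown propensity).** *Let $\mathcal G$ be any class. Suppose that a learner has expected excess risk at most $r_n$ on every problem with $Y=g^*(X)$, $g^*\in\mathcal G$ and $e\equiv1/2$. Consider a problem with $Y=g^*(X)$, $g^*\in\mathcal G$, $\mathbb P(Y=1)>0$ and an unknown propensity $e(\cdot)\ge e_m$. Given $n$ labeled instances and $n$ draws of $X$, one call to the learner returns, with probability at least $1/2$, a classifier with excess risk at most $12\sqrt n\,r_n/e_m$.*

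**Proof.** Let $P$ be the law of $X$ given $S=1$ and $Q$ the law of $X$. Lemma 1 applies with $C=1/e_m$. Make $n$ tagged draws with $\theta=e_m/(3\sqrt n)$ and pass the tags through the channel $(0,1/2)$, for which $v=1$.

The resulting sample has divergence at most $1/9$ from a SCAR sample with marginal $\mu$. By Pinsker's inequality, the total variation distance is less than $1/4$. By Markov's inequality, the output satisfies $\mu(\widehat g\ne g^*)\le4r_n$ with probability at least $3/4-1/4$. Finally, $Q\le\mu/\theta$. ∎

## 4 Main results

Our upper and lower bounds are both expressed through

$$
\psi=1\wedge\left[\frac Dn+\sqrt{\frac{(1-e_m)\,D}{n\,e_m}}+\delta+(1-h)\right].
$$

### 4.1 An upper bound for a polynomial-time learner

**Theorem 3 (Upper risk bound).** *In models $(M_1)$ and $(M_2)$, there is a learner that uses $O(nd)$ arithmetic operations, runs in polynomial time on rational inputs, and satisfies*

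$$
\sup_{\mathcal P}\ \mathbb E\,\ell(\widehat g,g^*)\le\kappa_1\,\psi ,
$$

*where $\kappa_1$ is an absolute constant.*

**Remarks.** The learner makes one pass over the data. In $(M_1)$, it adapts to the weights $Z$ the reweighted perceptron of Diakonikolas and Zarifis (2024) and Chandrasekaran et al. (2024). In $(M_2)$, the same step is made multiplicative, as in Winnow (Littlestone, 1988). The proof, given in Appendix A, is a variant of their analyses. Its purpose here is to show that the next theorem is sharp.

### 4.2 A lower bound for all efficient learners

Define $F(k)=k^{22}$ in model $(M_1)$ and $F(k)=k^{10\sqrt k}$ in model $(M_2)$.

**Theorem 4 (Lower bound on the computational minimax risk).** *There is an absolute constant $\kappa_2$ with the following property. Let $k\ge\kappa_2$ be an integer such that $F(k)\le D$. Every learner whose size $T$ satisfies $T^{\kappa_2}<\tau(k)$ has*

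$$
\sup_{\mathcal P}\ \mathbb E\,\ell(\widehat g,g^*)\ \ge\ \frac{\psi}{F(k)} .
$$

*The supremum can be restricted to problems with $\widehat e\equiv e_m$.*

This statement is unconditional. The hardness assumptions serve only to choose $k$.

**Corollary 5 (Polynomial-time minimax rate).** *Fix $c,\alpha>0$ and write $N=nd$. For $N$ large enough, and for all values of $e_m$, $\delta$ and $h$, every learner of size at most $N^c$ satisfies*

$$
\sup_{\mathcal P}\ \mathbb E\,\ell(\widehat g,g^*)\ \ge\ \frac{\psi}{L_N}\qquad\text{as soon as } D\ge L_N ,
$$

*in each of the following cases:*

- *$(C_1)$ model $(M_1)$ under $(A_3)$, with $L_N=N^\alpha$;*
- *$(C_2)$ model $(M_1)$ under $(A_4)$, with $L_N=(\log N)^{45/\sigma}$;*
- *$(C_3)$ model $(M_2)$ under $(A_4)$ for some $\sigma>1/2$, with $L_N=N^\alpha$.*

**Remarks.** To compare with (1), let $D=d$ be a fixed power of $n$, smaller than $n$.

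Take $h=1$, $\delta=0$ and $e_m\le1/2$. The statistical rate is $d/(ne_m)$, whereas the polynomial-time rate is $\sqrt{d/(ne_m)}$. So no convex loss that can be minimized in polynomial time recovers the fast rate of Coudray et al. (2022). The fast rate returns only when the fraction $1-e_m$ of missing labels is itself about $d/n$ or less.

Next take $h=1$ and $\delta=1/100$. The bound (1) is unchanged, but no polynomial-time learner has risk $O(n^{-\alpha})$ for any $\alpha>0$. The guarantees for a known propensity therefore extend to an estimated one statistically, but not computationally.

The term $1-h$ is present even when $e_m=1$. For halfspaces, Diakonikolas et al. (2022) obtained it within a constant factor, for fixed $h$ close to $1$, under $(A_4)$ for all $\sigma<1$. Case $(C_1)$ loses a larger factor but needs only polynomial hardness. Case $(C_3)$ implies that disjunctions cannot be learned to excess risk $\varepsilon$ under Massart noise in time polynomial in $d$ and $1/\varepsilon$. To our knowledge, this was known only for statistical query algorithms (Chen et al., 2020).

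Some lower bound on $D$ is necessary, since exhaustive search over disjunctions takes polynomial time when $d=O(\log n)$.

The proof is in Appendices B and C. We build from LWE a low-dimensional pair $(P,Q)$ that satisfies the hypotheses of Lemma 1 and whose classifier is hard to learn. Its tagged draws can be read as a problem with a biased propensity, as a problem with Massart noise, or as a perturbed SCAR problem. The last reading, applied to one among many independent blocks, gives the square-root term with its dependence on $D$.

### 4.3 Extension to random classification noise

Suppose now that the observed label is $g^*(X)$, flipped independently with a known probability $\rho\in(0,1/2)$.

**Proposition 6.** *Theorems 3 and 4 and Corollary 5 hold in this setting for the loss $\mathbb P_X(\widehat g\ne g^*)$, with $\psi$ replaced by*

$$
1\wedge\left[\frac Dn+\frac1{1-2\rho}\sqrt{\frac{\rho(1-\rho)\,D}{n}}\right].
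$$

Take for instance $\rho=1/3$ and a small $\varepsilon$. In case $(C_2)$, reaching misclassification error $\rho+\varepsilon$ in polynomial time requires $1/(\gamma^2\varepsilon^2)$ observations, up to logarithmic factors. In case $(C_3)$, disjunctions require $d/\varepsilon^2$ observations, up to subpolynomial factors. These lower bounds also apply to learners that only succeed with probability $9/10$ (Appendix B.3).

## 5 Conclusion

Under the hardness of LWE, we have identified the best excess risk of polynomial-time PU learning for two basic models. Missing labels turn the rate $D/n$ into a square-root rate. Errors on the propensity and noise on the classes each add a term that does not decrease with $n$. A one-pass algorithm attains the resulting bound.

Our lower bounds are worst-case over the distribution of the covariates. It remains open whether a reduction gives the same gap for Gaussian covariates, the case considered by Diakonikolas et al. (2023b). It would also be useful to obtain the result for disjunctions from $(A_3)$ alone.

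## Appendix A. Proof of Theorem 3

Set $\beta=\delta+(1-h)/2$, $v=(1-e_m)/e_m$ and $\bar z(X)=\mathbb E[Z\mid X]=\eta(X)e(X)/\widehat e(X)$. Assumptions $(A_1)$ and $(A_2)$ give, almost surely,

$$
0\le\bar z\le1,\qquad|\bar z-g^*|\le\beta,\qquad-v\le Z\le1+v,\qquad\mathbb E[Z^2-Z\mid X]\le v .
\tag{2}
$$

For the last inequality, note that the conditional expectation equals $\bar z\,(1/\widehat e-1)$.

Using only (2), we bound $\mathbb E\,\mathbb P_X(\widehat g\ne g^*)$, which dominates the expected excess risk. We may assume $\beta\le1/4$ and $Dv\le n$, since otherwise $\psi\ge1/4$.

### A.1 The learner

Let

$$
\lambda=\frac1{4(1+v)}\wedge\sqrt{\frac D{nv}} .
$$

In $(M_1)$, start from $w_1=0$ and put $g_i(x)=\mathbf 1\{\langle w_i,x\rangle>0\}$. In $(M_2)$, start from $w_1=(1,\dots,1)$ and put $g_i(x)=\mathbf 1\{\langle w_i,x\rangle>1\}$. At step $i$, compute

$$
u_i=\langle w_i,X_i\rangle,\qquad y_i=\beta+(1-2\beta)\,g_i(X_i),\qquad G_i=\frac{y_i-Z_i}{1+|u_i|}\,X_i .
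$$

The update is

$$
w_{i+1}=w_i-\lambda G_i\quad\text{in }(M_1),\qquad
w_{i+1,j}=w_{i,j}\,(1-\lambda G_{i,j}+\lambda^2G_{i,j}^2)\quad\text{in }(M_2).
$$

The output is $\widehat g=g_I$, with $I$ uniform on $\{1,\dots,n\}$.

### A.2 Upper bound on the risk

**(i) Potential.** In $(M_1)$, let $w^*=w/\gamma$ and $\Phi_i=\frac12\|w_i-w^*\|^2$. In $(M_2)$, let $w^*=2\cdot\mathbf 1_J$ and

$$
\Phi_i=\sum_j\big[w_{i,j}-w_j^*+w_j^*\log(w_j^*/w_{i,j})\big].
$$

In both cases $\Phi_i\ge0$ and $\Phi_1\le D$. With $u_i^*=\langle w^*,X_i\rangle$, we have

$$
\Phi_{i+1}-\Phi_i\le-\lambda\,(y_i-Z_i)\,\frac{u_i-u_i^*}{1+|u_i|}+\frac{\lambda^2}2\,(y_i-Z_i)^2 .
\tag{3}
$$

In $(M_1)$, this follows by expanding the square. In $(M_2)$, we have $|\lambda G_{i,j}|\le1/4$. We then use $\log(1-x+x^2)\ge-x$ for $|x|\le1$, together with

$$
\sum_jw_{i,j}G_{i,j}^2=(y_i-Z_i)^2\frac{u_i}{(1+u_i)^2}\le\frac{(y_i-Z_i)^2}4 .
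$$

**(ii) One step.** Condition on the past and on $X_i$, and drop the index. With $\epsilon=2g^*(X)-1$,

$$
(y-\bar z)\,\frac{u-u^*}{1+|u|}=\big[\epsilon(\bar z-y)\big]\cdot\Big[\frac{\epsilon(u^*-u)}{1+|u|}\Big].
$$

If the prediction is correct, the first factor lies in $[0,\beta]$. The second is at least $-1$ because $\epsilon u^*\ge0$. The product is therefore at least $-\beta$.

If the prediction is wrong, the first factor is at least $1-2\beta\ge1/2$, and the second is also at least $1/2$. Indeed, in $(M_1)$ it equals $(|u^*|+|u|)/(1+|u|)$ with $|u^*|\ge1$. In $(M_2)$, either $u^*\ge2$ and $0\le u\le1$, or $u^*=0$ and $u>1$. The product is therefore at least $1/4$.

By (2) and $y^2\le y$, the conditional expectation of $(y-Z)^2$ is at most $v+y(1-\bar z)+(1-y)\bar z$. This is at most $v+2\beta$ for a correct prediction, and at most $v+1$ in all cases.

Let $\varepsilon_i=\mathbb P(g_i(X_i)\ne g^*(X_i))$. Since $\lambda\le1/4$, (3) gives

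$$
\mathbb E[\Phi_{i+1}-\Phi_i]\le-\lambda\Big(\frac{\varepsilon_i}4-\beta\Big)+\frac{\lambda^2}2(v+2\beta+\varepsilon_i)
\le-\frac{\lambda\varepsilon_i}8+\frac{5\lambda\beta}4+\frac{\lambda^2v}2 .
$$

**(iii) Summation.** To keep bit lengths polynomial, we round the weights after each step. In $(M_2)$, we round up to a multiple of $1/n$. In $(M_1)$, where $\|w_i\|\le n$, we round towards zero with $O(\log nd)$ digits. Either operation raises the potential by at most $D/n$. Summing over $i$,

$$
\frac1n\sum_{i=1}^n\varepsilon_i\le\frac{16D}{\lambda n}+10\beta+4\lambda v
\le84\Big(\frac Dn+\sqrt{\frac{Dv}n}+\beta\Big).
$$

The last step uses $1/\lambda\le4(1+v)+\sqrt{nv/D}$ and $Dv/n\le\sqrt{Dv/n}$. Replacing $\lambda$ by a power of two in $[\lambda/2,\lambda]$ changes only the constant. ∎

## Appendix B. Proof of the lower bounds

### B.1 Hard pairs

A *sampler* reads one pair $(a,b)$, makes independent random choices and returns a point. It does not know the secret. The next proposition is proved in Appendix C.

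**Proposition 7.** *Let $k$ be large enough. Put $(K,p)=(k^{22},k^{-4})$ in $(M_1)$ and $(K,p)=(k^{6\sqrt k},k^{-6\sqrt k})$ in $(M_2)$. There are two samplers with values in a finite subset of $\mathbb R^{d_0}$, where $d_0\le K$, and classifiers $g_s$ indexed by $s\in\{-k,\dots,k\}^k$, with the following properties. Write $P_s,Q_s$ for the output laws in the planted case with secret $s$, and $P_\circ,Q_\circ$ for those in the null case.*

- *$(B_1)$ $P_s(g_s=0)=0$ and $Q_s(g_s=0)\ge p$.*
- *$(B_2)$ $Q_s\le20P_s$ on $\{g_s=1\}$.*
- *$(B_3)$ $Q_\circ\le20P_\circ$ everywhere.*
- *$(B_4)$ In $(M_2)$, the points are Boolean and $g_s$ is a monotone disjunction. In $(M_1)$, the points lie in the unit ball and have at most $\log_2K$ digits after the point. Moreover $g_s(x)=\mathbf 1\{\langle w_s,x\rangle>0\}$, where $\|w_s\|^2\le K$ and $|\langle w_s,x\rangle|\ge1$ on the supports of $P_s$ and $Q_s$.*

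*The samplers and the map $(s,x)\mapsto g_s(x)$ are computable with $K^{O(1)}$ gates.*

For large $k$, in both models,

$$
K\le F(k)\qquad\text{and}\qquad2800\sqrt K/p\le F(k).
\tag{4}
$$

Under the hypotheses of Theorem 4, the numbers $k$, $K$, $1/p$, $n$ and $d$ are therefore all at most $T$.

Our reductions make $T^{O(1)}$ random choices, each from one of $T^{O(1)}$ fixed laws on $T^{O(1)}$ outcomes. A circuit of size $T^{O(1)}$ can simulate them all from fair bits, with total variation error at most $1/20$. We treat these choices as exact and account for the error in the next proof.

For $0<\theta\le1/21$, write $\mu_s=(1-\theta)P_s+\theta Q_s$.

**Lemma 8.** *Suppose that a procedure of size $T^{O(1)}$ reads pairs $(a,b)$ and defines a classifier $f$ that can be evaluated with $T^{O(1)}$ gates. Suppose that in the planted case, with probability at least $1/2$ over all the randomness including $s$,*

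$$
\mu_s(f\ne g_s)\le p\theta/2 .
\tag{5}
$$

*Then $\tau(k)\le T^{O(1)}$.*

**Proof.** Let $P$ and $Q$ be the output laws of the samplers, and put $\Xi=Q(f=0)-20P(f=0)$. In the null case, $(B_3)$ gives $\Xi\le0$ for every $f$. In the planted case, $\theta(Q_s+20P_s)\le\mu_s$, so $(B_1)$ gives

$$
\Xi\ge p-Q_s(f\ne g_s)-20P_s(f\ne g_s)\ge p-\mu_s(f\ne g_s)/\theta .
$$

This is at least $p/2$ when (5) holds.

By Chebyshev's inequality, $O(p^{-2})$ fresh calls to the samplers estimate $\Xi$ with error less than $p/4$, with probability at least $9/10$. Accept if the estimate exceeds $p/4$. The acceptance probability is at least $0.45$ in the planted case and at most $0.1$ in the null case. Simulating the random choices changes each by at most $1/20$, so the difference still exceeds $1/10$. ∎

### B.2 Proof of Theorem 4

We choose $\kappa_2$ large enough for Proposition 7 and (4) to hold, and larger than the absolute exponents that Lemma 8 gives for the reductions below. Since $T^{\kappa_2}<\tau(k)$, none of these reductions can achieve (5) with probability $1/2$.

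Let $r$ be the worst-case expected excess risk of the learner over the problems in $\mathcal P$ with $\widehat e\equiv e_m$. We treat the four terms of $\psi$ in turn, skipping any that vanishes. Points are padded with zeros up to dimension $d$.

**(i) The term $\delta$.** Let $\theta=\delta/21$. Use the samplers to make $n$ tagged draws $(X,U)$. Set $S=U$ with probability $e_m$ and $S=0$ otherwise, independently for each draw. Run the learner on this sample and call its output $f$.

In the planted case, declare the class to be $Y=g_s(X)$. By Lemma 1, the sample comes from a PU problem with noiseless classes and propensity $e_m(1-\pi(x))$, where $\pi\le20\theta\le\delta$. By $(B_4)$, this problem belongs to $\mathcal P$. Hence $\mathbb E\,\mu_s(f\ne g_s)\le r$.

If $r\le p\theta/8$, Markov's inequality gives (5) with probability at least $1/2$, which is excluded. Thus $r>p\delta/168$.

**(ii) The term $1-h$.** Use the same reduction with $\theta=(1-h)/80$, but declare the class to be $Y=U$. The propensity is now exactly $e_m$, and $\eta=g_s\,(1-\pi)$ with $\pi\le(1-h)/4$. The Bayes classifier is $g_s$, and

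$$
|2\eta-1|\ge(1+h)/2\ge h\vee\tfrac12 .
$$

The problem belongs to $\mathcal P$, and $\mathbb E\,\mu_s(f\ne g_s)\le2r$. As before, $r\le p\theta/8$ is excluded. Thus $r>p(1-h)/640$.

**(iii) The square-root term.** We argue for a general channel, with $v$ as in Section 3.2. For Theorem 4, the channel is $(0,e_m)$. Put

$$
m=\lfloor D/K\rfloor\ge\frac D{2K},\qquad\theta=\frac1{60}\Big(1\wedge\sqrt{\frac{mv}n}\Big).
$$

Choose $m$ disjoint blocks of $d_0$ coordinates. Let $\iota_j$ place a point of $\mathbb R^{d_0}$ in block $j$, with zeros elsewhere.

*The exact experiment.* Draw independent secrets $s_1,\dots,s_m$ from $\chi^{\otimes k}$. To generate an observation, choose $j$ uniformly, draw $x\sim\mu_{s_j}$, and set $X=\iota_j(x)$ and $Y=g_{s_j}(x)$. The label is the output of the channel on $Y$.

Given the secrets, this problem has noiseless classes and lies in the model. In $(M_2)$, its Bayes classifier is the disjunction of the $m$ block disjunctions. In $(M_1)$, the vector $\gamma\,(w_{s_1},\dots,w_{s_m})$ has margin $\gamma$ and squared norm at most $\gamma^2mK\le1$.

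Let $\mathrm{err}_j=\mu_{s_j}(\widehat g\circ\iota_j\ne g_{s_j})$. The risk of $\widehat g$ is the average of these $m$ quantities, so some fixed index $j$ has $\mathbb E\,\mathrm{err}_j\le r$. Suppose that $r\le p\theta/8$. Then

$$
\mathbb P(\mathrm{err}_j>p\theta/2)\le1/4 .
\tag{6}
$$

*The simulated experiment.* The reduction draws the secrets of all blocks other than $j$ and generates their observations as above. In block $j$, it makes tagged draws from its input pairs. It does not know their classes, so it passes the tag $U$ through the channel instead. It runs the learner and returns $f=\widehat g\circ\iota_j$.

Consider the planted case, and let $s_j$ be the unknown secret. The secrets and the covariates have the same joint law in the two experiments. Given the secrets, the observations are independent, and only the labels in block $j$ have a different law. This block has probability $1/m$. By Lemma 1, the divergence between the two experiments is at most

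$$
\frac nm\cdot\frac{(20\theta)^2}v\le\frac19 .
$$

Their total variation distance, secrets included, is less than $1/4$ by Pinsker's inequality. Together with (6), this shows that the reduction achieves (5) with probability at least $1/2$, which is excluded. Therefore

$$
r>\frac{p\theta}8\ge\frac p{700\sqrt K}\Big(1\wedge\sqrt{\frac{Dv}n}\Big).
$$

**(iv) The term $D/n$.** This step is classical. Let $V=\lfloor D\rfloor$. In both models, every assignment of classes to the first $V$ basis vectors is allowed. Choose these classes uniformly at random. Give mass $p_0=1/(2(n\vee V))$ to each of the first $V-1$ vectors, and the remaining mass to the last one.

Each of the first $V-1$ vectors is absent from the sample with probability at least $1/2$. It is then misclassified with probability $1/2$. Hence

$$
r\ge\frac{(V-1)\,p_0}4\ge\frac1{24}\Big(1\wedge\frac Dn\Big).
$$

The largest of the four truncated terms is at least $\psi/4$. So $r\ge p\psi/(2800\sqrt K)$, and (4) concludes the proof. ∎

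### B.3 Proofs of Corollary 5 and Proposition 6

For the corollary, we apply Theorem 4 with the following choices.

- In $(C_1)$, take $k=\lfloor N^{\alpha/22}\rfloor$. Then $N^{c\kappa_2}$ is polynomial in $k$.
- In $(C_2)$, take $k=\lceil(\log N)^{2/\sigma}\rceil$. Then $\tau(k)\ge2^{(\log N)^2}$.
- In $(C_3)$, take $k=\lceil(\log N)^\nu\rceil$ with $1/\sigma<\nu<2$. Then $k^\sigma/\log N\to\infty$ and $\log F(k)=o(\log N)$.

In each case, $N^{c\kappa_2}<\tau(k)$ and $F(k)\le L_N$ for large $N$. ∎

For the proposition, let $\widetilde Y$ be the noisy label and $v=\rho(1-\rho)/(1-2\rho)^2$. The variable $Z=(\widetilde Y-\rho)/(1-2\rho)$ has conditional mean $g^*(X)$, lies in $[-v,1+v]$ and satisfies $Z^2-Z=v$. So (2) holds with $\beta=0$, and Appendix A gives the upper bound. The lower bound follows from steps (iii) and (iv) with the channel $(\rho,1-\rho)$.

Finally, suppose that a learner only guarantees error at most $p\theta/16$ with probability $9/10$. On that event, at most one eighth of the blocks have $\mathrm{err}_j>p\theta/2$. Since $1/10+1/8<1/4$, some $j$ satisfies (6), and step (iii) applies unchanged. ∎

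## Appendix C. Construction of the hard pairs

We prove Proposition 7 for each model. The samplers first return either a vector or a dummy symbol $\star$, and a feature map $\phi$ is then applied. Properties $(B_1)$ to $(B_3)$ are preserved by taking images, so we check them before applying $\phi$. We write $|b|_q$ for the distance from $b$ to $q\mathbb Z$.

### C.1 Linear classifiers

Selecting LWE pairs according to $b$ produces distributions that are periodic in a hidden direction (Bruna et al., 2021). Mixtures over several periods were used by Diakonikolas and Kane (2022) and Diakonikolas et al. (2022). We use a discrete version in which the periods vary enough to fill every gap except the central one, so that a quadratic feature map suffices.

Set

$$
\Lambda=\Big\lfloor\frac q{100k^2}\Big\rfloor,\qquad H=\frac q\Lambda,\qquad M=100k^3,\qquad\Gamma=\{-M,\dots,M\}^k .
$$

Then $100k^2\le H\le200k^2$. For $x\in\Gamma$, write $t=\langle x,s\rangle$. Since $\|s\|_1\le k^2$, we have $|t|\le q/100$.

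**(i) Rescaling a pair.** Fix an integer $L\in[\Lambda,3\Lambda]$. Let $W=L(2M+1)$, so that $W\ge kq$, and let $W'=q\lceil W/q\rceil$.

Given $(a,b)$, draw each $z_i$ uniformly among the integers of $[-LM,-LM+W')$ that are congruent to $a_i$ modulo $q$. Declare a failure if some $z_i\ge-LM+W$. Otherwise set $x_i=\lfloor z_i/L\rfloor$.

Since $a$ is uniform, $z$ is uniform on a box of side $W'$. The probability of success is $(W/W')^k\ge(1+1/k)^{-k}\ge1/3$, and $x$ is uniform on $\Gamma$ given success. Therefore

$$
\text{each }x\in\Gamma\text{ is obtained with probability between }\frac1{3|\Gamma|}\text{ and }\frac1{|\Gamma|}.
\tag{7}
$$

In the planted case, $b\equiv Lt+\langle z-Lx,s\rangle+\xi\pmod q$, with $0\le z_i-Lx_i\le L-1$. Hence

$$
\big|\,|b|_q-|Lt|_q\,\big|\le Lk^2\le0.01\,q\,L/\Lambda .
\tag{8}
$$

**(ii) The samplers.** The sampler $Q$ uses $L=\Lambda$ and returns $x$ if $|b|_q\le0.02q$. The sampler $P$ draws $L$ uniformly in $\{\Lambda,\dots,3\Lambda\}$ and returns $x$ if $|b|_q\ge0.25q$. In all other cases, failures included, they return $\star$.

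We declare $\star$ positive, and we declare $x$ positive when $|t|>0.05H$. In the planted case, (8) has two consequences.

- If $Q$ returns $x$, then $|\Lambda t|_q\le0.03q$. Hence $|t|\le0.03H$ or $|t|\ge0.97H$.
- If $P$ returns $x$, then $|Lt|_q\ge0.22q$. Hence $|t|\ge0.07H$.

**(iii) Property $(B_1)$.** The second consequence gives $P_s(g_s=0)=0$. By (8), $Q$ never discards a point $x$ with $|t|\le k^2$, and such a point is negative.

These points form a fraction at least $1/(2M+1)$ of $\Gamma$. This is clear if $s=0$. Otherwise, let $x$ and $\zeta$ be independent and uniform on $\Gamma$ and $[-1/2,1/2]^k$, and put $t'=\langle x+\zeta,s\rangle$. As a projection of the uniform law on a centered cube, $t'$ has an even log-concave density. This density is non-increasing on $\mathbb R_+$ and vanishes beyond $(2M+1)k^2/2$. Thus

$$
\mathbb P(|t'|\le k^2/2)\ge\frac1{2M+1},
$$

and the claim follows from $|t-t'|\le k^2/2$. By (7), $Q_s(g_s=0)\ge1/(6M+3)\ge k^{-4}$.

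**(iv) Properties $(B_2)$ and $(B_3)$.** In the null case, and in the planted case with $s\ne0$, the variable $b$ is uniform on $\mathbb Z_q$. If $s=0$, then $|b|_q\le k$. So $P(\star)\ge1/3$ in every case, and both properties hold at $\star$.

In the null case, $b$ is independent of $(L,z)$ and $\mathbb P(|b|_q\ge0.25q)\ge1/3$. By (7), $P_\circ(x)\ge1/(9|\Gamma|)\ge Q_\circ(x)/9$. This proves $(B_3)$.

In the planted case, take a positive $x$ with $Q_s(x)>0$, so that $|t|\ge0.97H$. Put $\Delta=|t|/q\le0.01$. The interval $[\Lambda\Delta,3\Lambda\Delta]$ has length $\omega=2\Lambda\Delta\ge1.94$. It therefore contains at least $\lfloor\omega-0.44\rfloor\ge0.4\,\omega$ intervals of the form $[i+0.28,\,i+0.72]$ with $i\in\mathbb Z$. Each of these contains at least $0.44/\Delta-1\ge0.43/\Delta$ multiples of $\Delta$.

The number of $L\in\{\Lambda,\dots,3\Lambda\}$ with $|Lt|_q\ge0.28q$ is thus at least $0.344\Lambda\ge(2\Lambda+1)/6$. For such $L$, (8) shows that $P$ never discards $x$. By (7),

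$$
P_s(x)\ge\frac1{18|\Gamma|}\ge\frac{Q_s(x)}{18}.
$$

This proves $(B_2)$.

**(v) Property $(B_4)$.** Let $A$ be the power of two in $[kM^2,2kM^2)$. In dimension $d_0=k^2+2$, define

$$
\phi(x)=\tfrac12\big(1,\ x\otimes x/A,\ 0\big),\qquad\phi(\star)=(0,0,1),\qquad w_s=\big(-H^2/400,\ A\,s\otimes s,\ 1\big).
$$

The points lie in the unit ball, and their coordinates are multiples of $1/(2A)$, with $2A=O(k^7)$. We have $\langle w_s,\phi(\star)\rangle=1$ and

$$
\langle w_s,\phi(x)\rangle=\tfrac12\big(t^2-(0.05H)^2\big).
$$

By (ii), this has absolute value at least $0.0008H^2\ge1$ on both supports. Finally, $\|s\otimes s\|\le k^3$ gives $\|w_s\|=O(k^{10})$, so $\|w_s\|^2\le k^{22}$ for large $k$. ∎

### C.2 Disjunctions

We split the inner product into about $\sqrt k$ groups, as in the classical depth-three circuit for parity. Each group is encoded by indicator features, a common device in hardness proofs for learning (see Daniely and Vardi, 2021). Vardi (2026) derives the hardness of other Boolean classes from subexponential LWE.

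Let $l=\lceil\sqrt k\rceil$ and partition $\{1,\dots,k\}$ into groups $I_1,\dots,I_l$ of size at most $l$. For $x\in\mathbb Z_q^k$, put

$$
t_j(x)=\sum_{i\in I_j}x_is_i\bmod q .
$$

We declare $\star$ positive, and we declare $x$ positive when $t_j(x)\ne0$ for some $j$.

**(i) The samplers.** The sampler $Q$ returns $x=a$, which is uniform. The sampler $P$ draws $c_1,\dots,c_l$ independently and uniformly in $\mathbb Z_q\setminus\{0\}$, and sets $x_i=c_j^{-1}a_i$ for $i\in I_j$. It returns $x$ if $|b|_q>k$, and $\star$ otherwise.

**(ii) Properties $(B_1)$ to $(B_3)$.** In the sampler $P$, the vector $x$ is uniform and independent of $(c_1,\dots,c_l,\xi)$. In the planted case,

$$
b\equiv\sum_{j=1}^lc_j\,t_j(x)+\xi\pmod q .
$$

If $x$ is negative, then $|b|_q\le k$ and $x$ is never returned. The negative points form a subgroup of index at most $q^l$, so $Q_s(g_s=0)\ge q^{-l}$.

If $x$ is positive, choose $j$ with $t_j(x)\ne0$ and condition on everything except $c_j$. Since $q$ is prime, $b$ is uniform on $q-1$ distinct values. So $x$ is discarded with probability at most $(2k+1)/(q-1)\le1/2$, and $P_s(x)\ge Q_s(x)/2$.

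In the null case, $b$ is uniform and independent of $x$, so the same inequality holds for every $x$. The sampler $Q$ gives no mass to $\star$.

**(iii) Property $(B_4)$.** Use one Boolean feature for $\star$, and one feature $\mathbf 1\{x_{I_j}=u\}$ for each $j$ and each $u\in\mathbb Z_q^{I_j}$. Then $g_s$ is the disjunction of the feature $\star$ and of the features $(j,u)$ with $\langle u,s_{I_j}\rangle\not\equiv0\pmod q$.

There are $d_0\le l\,q^l+1$ features. Since $q\le2\cdot10^4k^5$, both $d_0$ and $q^l$ are at most $k^{6\sqrt k}$ for large $k$. This gives the announced values of $K$ and $p$. ∎
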